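\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{asp}[lem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}

\title{Attractors and stationary flows of ions in fluids\\ with selective boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Nernst--Planck--Navier--Stokes system when a voltage of arbitrary
size drives ions through a selective part of the boundary. This is the setting
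of electroconvection. The number of species, their valences and their
diffusivities are arbitrary. The selective part may be any open subset of the
boundary, and any of the species may be blocked. We first show that the free
energy is ultimately bounded by a constant which depends on the initial state
only through the conserved masses. From this estimate we obtain a global
attractor of finite fractal dimension in two space dimensions, and the existence
of stationary flows in two and three space dimensions.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] Nernst--Planck--Navier--Stokes system; electroconvection;
selective boundary condition; uniform-in-time estimate; global attractor;
stationary solution
\item[{\it Mathematics Subject Classification:}] 35B41; 35B45; 35Q35; 76W05
\end{description}

\section{Nernst--Planck--Navier--Stokes system}

We ask what happens, after a long time, to an electrolyte through which a
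current is driven. Let $\Om\subset\mathbb R^d$ be filled with a viscous solvent
containing $N$ kinds of ions. Their motion is governed by
\begin{subequations}\label{npns}
\begin{equation}
\left\{
\begin{aligned}
&\partial_t c_i+u\cdot\nabla c_i=D_i\nabla\cdot(\nabla c_i+z_ic_i\nabla\Phi),
 \qquad i=1,\dots,N,\\
&-\ve\Delta\Phi=\rho:=\textstyle\sum_i z_ic_i,\\
&\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=-\kappa\rho\nabla\Phi,
 \qquad\nabla\cdot u=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the concentrations $c_i$, the electric potential $\Phi$, the
velocity $u$ and the pressure $p$. The constants $z_i$ and $D_i$ are valences
and diffusivities. The constants $\ve$, $\nu$ and $\kappa$ measure the
permittivity, the viscosity and the strength of the electric force.

To each species we assign a set $S_i\subset\partial\Om$, possibly empty, through
which it can pass. Following Constantin and Ignatova \cite{CI}, we require
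\begin{equation}
\left\{
\begin{aligned}
&c_i=\gamma_i\ \text{ on }S_i,\qquad
(\nabla c_i+z_ic_i\nabla\Phi)\cdot\mathbf n=0\ \text{ on }\partial\Om\setminus S_i,\\
&\Phi=W,\quad u=0\ \text{ on }\partial\Om,
\end{aligned}
\right.
\end{equation}
\end{subequations}
where $\mathbf n$ is the outer unit normal. These conditions describe
ion-selective membranes, reservoirs and blocking electrodes.

If the electrochemical potential $\log\gamma_i+z_iW$ is constant on $S_i$ for
every $i$, then the free energy decreases in time. In this equilibrium case
Constantin and Ignatova \cite{CI} proved that every two-dimensional solution
converges to a Boltzmann state. See Bothe, Fischer and Saal \cite{BFS} for an
earlier result with a Robin condition on $\Phi$, and Abdo \cite{A} for
exponential rates.

The other case is called \emph{general selective} in \cite{CI}. There the
boundary supplies energy, and large voltages produce instability and chaotic
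convection \cite{RZ,DAM,DWM}. For $d=2$ and constant $\gamma_i$, global existence
was proved in \cite{CI}, but without a bound that is uniform in time. The
long-time theory has since been developed under Dirichlet conditions for all
species on the whole boundary. Constantin, Ignatova and Lee \cite{CIL1} obtained
global regularity and uniform bounds in three dimensions with Stokes flow. They
assumed either two species, or equal diffusivities and $z_i=\pm1$. For two
species, stationary solutions were constructed in \cite{CIL2}, a
finite-dimensional attractor in \cite{L2}, and weak flows were shown to be stable
in \cite{CIL2,L3}. Lee \cite{L1} proved global regularity for two species with
one of them blocked, under a Robin condition on $\Phi$. For a three-species
memristor model without fluid, time-uniform bounds were recently obtained by
J\"ungel and Nguyen \cite{JN}.

To our knowledge it has remained open whether solutions of \eqref{npns} stay
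bounded, and whether a stationary solution exists at a large voltage, in two
basic situations. One is a membrane that passes cations and blocks anions, as in
\cite{RZ,DWM}. The other is a general mixture of three or more species, even
under Dirichlet conditions. We give affirmative answers in both situations. Our
starting point is the method by which Kan and Suzuki \cite{KS} bounded the
carrier densities in a semiconductor at large currents.

\section{Main theorems}

The norm of $L^q(\Om)$ is written $|\cdot|_q$, the measure of a set $E$ is $|E|$,
and $a_+:=\max\{a,0\}$. Let $H$ and $V$ be the closures of the solenoidal
$C_c^\infty$ fields in $L^2$ and in $H^1$. We set
\begin{gather*}
H^1_i:=\{f\in H^1(\Om);\ f=0\text{ on }S_i\},\qquad Z:=\textstyle\sum_i|z_i|,\\
\cP:=\{i;\ S_i\ne\emptyset\},\qquad \cB:=\{i;\ S_i=\emptyset\},\qquad
S:=\textstyle\bigcap_{i\in\cP}S_i,
\end{gather*}
with $S:=\partial\Om$ if $\cP$ is empty. The species in $\cP$ are permeant, and
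those in $\cB$ are blocked.

\begin{asp}\label{asp}
The following hold throughout.
\begin{enumerate}
\item[(H1)] $\Om\subset\mathbb R^d$, $d\in\{2,3\}$, is a smooth bounded domain.
Moreover $D_i,\ve,\nu,\kappa>0$ and $z_i\in\mathbb R\setminus\{0\}$.
\item[(H2)] Each $S_i$ is relatively open in $\partial\Om$. Each $\gamma_i$ is a
positive Lipschitz function on $\overline\Om$. The function
$W\in C^\infty(\partial\Om)$ is identified with its harmonic extension.
\item[(H3)] The set $S$ is not empty. There are constants $\lambda_i$ and
Lipschitz functions $g_i$ on $\overline\Om$, $i\in\cP$, such that for all
$i,j\in\cP$,
\[
\log\gamma_i+z_iW=\lambda_i+g_i\ \text{ on }S_i,\qquad
g_j=0\ \text{ on }S_i\setminus S.
\]
\end{enumerate}
\end{asp}

Condition (H3) is automatic when the nonempty sets $S_i$ coincide: take
$\lambda_i=0$ and $g_i=\log\gamma_i+z_iW$. No quantity is assumed to be small.

\begin{defn}\label{def}
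A solution of \eqref{npns} on an open interval $I$ is a triple $(c,\Phi,u)$ with
the following properties.
\begin{enumerate}
\item[(i)] $c_i\ge0$, and on every compact interval $I'\subset I$,
\begin{gather*}
c_i-\gamma_i\in L^2(I';H^1_i)\cap L^\infty(I'\times\Om),\qquad
c_i'\in L^2(I';(H^1_i)^*),\\
u\in L^2(I';V),\qquad u'\in L^2(I';V^*).
\end{gather*}
\item[(ii)] $\Phi(t)-W\in H^1_0(\Om)$ and $-\ve\Delta\Phi(t)=\rho(t)$.
\item[(iii)] With $j_i:=\nabla c_i+z_ic_i\nabla\Phi$, for a.e.\ $t$ and all
$\phi\in H^1_i$, $w\in V$,
\begin{gather}
\langle c_i',\phi\rangle+\int_\Om(D_ij_i-c_iu)\cdot\nabla\phi\,dx=0,\label{wc}\\
\langle u',w\rangle+\int_\Om\{\nu\nabla u:\nabla w
 +(u\cdot\nabla u+\kappa\rho\nabla\Phi)\cdot w\}\,dx=0.\label{wu}
\end{gather}
\end{enumerate}
A solution that does not depend on $t$ is called stationary.
\end{defn}

The masses $m_i:=|c_i|_1$ with $i\in\cB$ are conserved. We fix them and put
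$m:=\sum_{i\in\cB}m_i$. Unless further arguments are displayed, constants depend
only on $m$ and on the objects in Assumption~\ref{asp}. The phase space is
\[
X:=\{(c,u)\in L^2(\Om)^N\times H;\ c_i\ge0\text{ for all }i,\
|c_i|_1=m_i\text{ for }i\in\cB\},
\]
and the size of a state is measured by
\[
\cN:=\sum_i\int_\Om c_i\log(e+c_i)\,dx+|\nabla\Phi|_2^2+|u|_2^2 .
\]

\begin{thm}\label{thm1}
There is a constant $\hat C$ with the following properties.
\begin{enumerate}
\item[(i)] Let $d=2$ or $3$. Every solution on $I$ satisfies
$\cN(t)\le\hat C(1+\cN(t_0))$ for $t_0\le t$ in $I$, and
\[
\cN(t)\le\hat C\qquad\text{if }\ t-t_0\ge\hat C(1+\cN(t_0)).
\]
\item[(ii)] Let $d=2$. Each point of $X$ is the initial value of exactly one
solution with $(c,u)\in C([0,\infty);X)$. For $t\ge\hat C(1+\cN(0))$ it satisfies
\[
|c(t)|_\infty+|\nabla\Phi(t)|_\infty+|u(t)|_\infty+|\nabla u(t)|_2\le\hat C .
\]
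\end{enumerate}
\end{thm}

For $d=2$ we write $U(t)$ for the resulting semigroup on $X$. The next theorem
says that the convective regime has finitely many degrees of freedom, however
large the voltage is.

\begin{thm}\label{thm2}
Let $d=2$. There is a compact set $\mathcal A\subset X$ which satisfies
$U(t)\mathcal A=\mathcal A$ for all $t\ge0$ and attracts every subset of $X$ on
which $\cN$ is bounded. It is bounded in $L^\infty(\Om)^N\times V$, and its
fractal dimension in $X$ is finite.
\end{thm}

\begin{thm}\label{thm3}
Let $d=2$ or $3$. For any masses $m_i\ge0$, $i\in\cB$, the problem \eqref{npns}
has a stationary solution with these masses.
\end{thm}

\begin{rem}\rm
Assumption~\ref{asp} covers arbitrary Dirichlet data for any number of species.
It covers one permeant species with an arbitrary open set $S_1$, and hence the
uniform and patterned cation-selective membranes discussed in \cite{CI}. It also
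covers a reservoir facing, at a positive distance, a membrane with constant data,
as in \cite{DAM}. It does not cover every general selective condition. For
example, two cation-selective membranes at different potentials together with a
separate anion-selective membrane violate (H3), and we leave such cases open. For
$d=3$ we do not prove global regularity: Theorem~\ref{thm1}(i) holds for as long
as the solution exists.
\end{rem}

The usual relative free energy grows at a rate that contains
$\int c_i|\nabla g_i|^2$ and $\int c_iu\cdot\nabla g_i$. Kan and Suzuki
\cite[Section~4.1]{KS} absorb a term of the first kind by bounding the mass with
a small multiple of the dissipation. To do so they separate low densities from
high ones and test the Poisson equation with a \emph{bounded} function of the
densities. A pointwise identity then bounds the resulting product of gradients
by the dissipation. We use this device in Lemmas~\ref{clamp} and \ref{level}.

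Their mass estimate itself relies on recombination, which is absent here. It
also meets a new obstacle at a blocking electrode. On a half-line, with $z=1$,
the double layer
\[
c=\frac{2\ve}{(x+a)^2},\qquad \Phi=2\log\Big(1+\frac xa\Big)
\]
dissipates nothing, while its mass and Fisher information tend to infinity as
$a\downarrow0$. In addition, the convective term above is quadratic in the
unknowns, so even such a mass estimate would not absorb it.

We therefore switch off the functions $g_i$, slowly, where the total permeant
concentration is large. A cut-off of this type was introduced by Fischer
\cite{F} to prove weak--strong uniqueness for reaction--diffusion systems. It
makes the convective term harmless, at the cost of a small multiple of the Fisher
information at low concentrations. Lemma~\ref{clamp} controls this cost, whatever
the strength of the double layers. It then remains to show that large energy
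forces large dissipation. We deduce this from Lemma~\ref{level} by an iteration
on level sets.

Section~\ref{S3} collects notation and two standard solvability results.
Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in
Sections~\ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Preliminaries}\label{S3}

We call $c=(c_1,\dots,c_N)$ \emph{admissible} if $c_i\ge0$ and
$c_i-\gamma_i\in H^1_i\cap L^\infty(\Om)$ for all $i$, and
$\sum_{i\in\cB}|c_i|_1\le m$. Its potential $\Phi$ is given by
Definition~\ref{def}(ii) and belongs to $W^{1,\infty}(\Om)$. Put
\[
\cJ_i:=\frac{|j_i|^2}{c_i},\qquad
\cF_i:=\frac{|\nabla c_i|^2}{c_i}+z_i^2c_i|\nabla\Phi|^2,\qquad
\cD:=\sum_i\int_\Om\cJ_i\,dx,
\]
where the quotients are zero on $\{c_i=0\}$. Since $\nabla c_i=0$ a.e.\ on that
set, we have the pointwise identity
\begin{equation}\label{id}
2z_i\nabla c_i\cdot\nabla\Phi=\cJ_i-\cF_i .
\end{equation}
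We also fix $M:=1+\sum_i|\gamma_i|_\infty$.

\begin{pro}\label{local}
Let $d=2$. For each point of $X$ there are $T\in(0,\infty]$ and a unique solution
on $(0,T)$ with $(c,u)\in C([0,T);X)$ which starts from that point. If
$T<\infty$, then $|c|_2+|u|_2$ is unbounded as $t\uparrow T$. The solution
depends Lipschitz continuously on its initial value, among solutions that obey a
common bound in $X$ on a bounded time interval. If $|c|_2\le R$ on $[t-\tau,t]$,
then $|c(t)|_\infty\le C(R,\tau)$.
\end{pro}

\begin{lem}\label{linear}
For $b\in L^4(\Om)^d$ there is a unique function $c_i\in\gamma_i+H^1_i$, with
$\int_\Om c_i\,dx=m_i$ if $i\in\cB$, such that
\[
\int_\Om(\nabla c_i+c_ib)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in H^1_i .
\]
It is nonnegative and bounded, and $b\mapsto c_i$ is continuous from $L^4$ to
$H^1$.
\end{lem}

The proofs are in the Appendix.

\section{Upper bounds of solutions}\label{S4}

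Fix a smooth function $\beta_0$ which equals $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$. For a parameter $\ell\ge1$ we define
\[
s:=\sum_{i\in\cP}c_i,\qquad
\beta(s):=\beta_0\Big(\frac1\ell\log\frac sM\Big),\qquad
G(x,c):=\beta(s)\sum_{j\in\cP}g_j(x)c_j .
\]
With $\lambda_i:=0$ for $i\in\cB$, the modified free energy is
\[
\cE:=\int_\Om\Big\{\sum_ic_i(\log c_i-1-\lambda_i+z_iW)-G(x,c)
+\frac\ve2|\nabla(\Phi-W)|^2+\frac1{2\kappa}|u|^2\Big\}dx .
\]
Since $G$ is bounded, for each fixed $\ell$ we have
\begin{equation}\label{equiv}
C^{-1}\cN-C\le\cE\le C(1+\cN).
\end{equation}
Theorem~\ref{thm1} rests on three propositions. The number $\ell$ is fixed by the
first one.

\begin{pro}\label{P1}
There are $\ell\ge1$ and $a_0,C_0>0$ such that, along every solution, $\cE$ is
locally absolutely continuous and
\begin{equation}\label{ei}
\cE'+a_0(\cD+|\nabla u|_2^2)\le C_0\qquad\text{for a.e.\ }t.
\end{equation}
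\end{pro}

\begin{pro}\label{P2}
If $c$ is admissible and $\cD\le R$, then $|c|_2\le C(R)$.
\end{pro}

\begin{pro}\label{P3}
Let $d=2$ and $0<\tau\le1$. If a solution satisfies $\cE\le R$ on $[t-\tau,t]$,
then
\[
|c(t)|_\infty+|\nabla\Phi(t)|_\infty+|u(t)|_\infty+|\nabla u(t)|_2\le C(R,\tau).
\]
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $R:=(C_0+1)/a_0$. By Proposition~\ref{P2} and the Poincar\'e inequality,
there is a constant $E_*$ such that $\cD+|\nabla u|_2^2\le R$ implies
$\cE\le E_*$. Thus \eqref{ei} gives $\cE'\le-1$ for a.e.\ $t$ at which
$\cE>E_*$, and hence
\begin{equation}\label{absorb}
\cE(t)\le\max\{\cE(t_0)-(t-t_0),\,E_*\}\qquad(t\ge t_0).
\end{equation}
In view of \eqref{equiv}, this proves (i).

Let $d=2$. As $\cE$ is continuous on $X$, we may take $t_0=0$ in \eqref{absorb}.
Proposition~\ref{P3} then excludes $T<\infty$ in Proposition~\ref{local}.
Applying it again with $R=E_*$ and $\tau=1$ yields (ii).
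\end{proof}

\subsection{Proof of Proposition~\ref{P1}}

Write $\rho_\cP:=\sum_{i\in\cP}z_ic_i$. The next lemma shows that, wherever
$\rho_\cP$ is bounded, the dissipation controls the Fisher information. The
coefficient of $\cD$ does not depend on the bound.

\begin{lem}\label{clamp}
For every admissible $c$ and every $k\ge1$,
\[
\sum_{i\in\cP}\int_{\{|\rho_\cP|<k\}}\cF_i\,dx\le\cD+Ck^2 .
\]
\end{lem}

\begin{proof}
Let $f:=\max\{-k,\min\{\rho_\cP,k\}\}$, and let $h$ be the harmonic function with
$f-h\in H^1_0(\Om)$. The maximum principle gives $|h|\le k$. We test the Poisson
equation with $f-h$:
\[
\ve\int_\Om\nabla\Phi\cdot\nabla(f-h)\,dx
=\int_\Om(f-h)\rho_\cP\,dx+\int_\Om(f-h)(\rho-\rho_\cP)\,dx .
\]
On $\{\rho_\cP\ge k\}$ we have $f-h=k-h\ge0$, and on $\{\rho_\cP\le-k\}$ we have
$f-h\le0$. Hence $(f-h)\rho_\cP\ge0$ on both sets. Elsewhere this product is at
least $-2k^2$. The last integral is at least $-2kZm$.

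Since $h$ and $W$ are harmonic and $\Phi-W\in H^1_0(\Om)$,
\[
\int_\Om\nabla\Phi\cdot\nabla h\,dx=\int_\Om\nabla W\cdot\nabla h\,dx
=\int_{\partial\Om}h\,\nabla W\cdot\mathbf n\,dS\ge-Ck .
\]
Consequently
\begin{equation}\label{cross}
\sum_{i\in\cP}\int_{\{|\rho_\cP|<k\}}z_i\nabla c_i\cdot\nabla\Phi\,dx
=\int_\Om\nabla f\cdot\nabla\Phi\,dx
\ge-\frac{2k^2|\Om|+2kZm}{\ve}-Ck .
\end{equation}
The lemma now follows from \eqref{id}.
\end{proof}

Set $G_i:=\partial G/\partial c_i$. Thus $G_i=0$ for $i\in\cB$, and
\[
G_i=\beta(s)g_i+\beta'(s)\sum_{j\in\cP}g_jc_j\qquad(i\in\cP).
\]
Below, $\nabla G_i$ is the gradient of $x\mapsto G_i(x,c(x))$, whereas
$\nabla_xG:=\beta(s)\sum_{j\in\cP}c_j\nabla g_j$.

\begin{lem}\label{identity}
Along every solution, $\cE$ is locally absolutely continuous, $\cD$ is locally
integrable, and
\begin{equation}\label{eid}
\cE'+\sum_iD_i\int_\Om\cJ_i\,dx+\frac\nu\kappa|\nabla u|_2^2
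=\sum_iD_i\int_\Om j_i\cdot\nabla G_i\,dx-\int_\Om u\cdot\nabla_xG\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $i\in\cP$. On $S$ we have $s<M$, so $G_i=g_i$ there. On $S_i\setminus S$ all
$g_j$ vanish, so again $G_i=g_i$. For $0<\sigma<\min_i\inf\gamma_i$, condition
(H3) therefore shows that
\[
\phi_i:=\log\max\{c_i,\sigma\}+z_i\Phi-\lambda_i-G_i\in H^1_i
\qquad(i=1,\dots,N).
\]
Let $\cE_\sigma$ be obtained from $\cE$ by replacing $c_i(\log c_i-1)$ with
$\int_0^{c_i}\log\max\{y,\sigma\}\,dy$. Then
\[
\sum_i\langle c_i',\phi_i\rangle
=\frac d{dt}\Big(\cE_\sigma-\frac1{2\kappa}|u|_2^2\Big).
\]
This chain rule is justified by mollifying $c$ in time. Indeed, mollification
preserves the boundary values $\gamma_i$, and the partial derivatives in $c$ of
the local part of the integrand are Lipschitz in $(x,c)$ on bounded sets.

Since $u\in V$, the integral of $u\cdot\nabla f$ vanishes for every $f\in H^1$.
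We apply this to functions of $c_i$ and to $G(x,c(x))$, and find
\[
\sum_i\int_\Om c_iu\cdot\nabla\phi_i\,dx
=\int_\Om\rho\,u\cdot\nabla\Phi\,dx-\int_\Om u\cdot\nabla_xG\,dx .
\]
The first term on the right cancels the electric force in \eqref{wu} with
$w=u/\kappa$. Finally,
\[
j_i\cdot\nabla\phi_i=\cJ_i\chi_{\{c_i>\sigma\}}
+z_i\,j_i\cdot\nabla\Phi\,\chi_{\{c_i\le\sigma\}}-j_i\cdot\nabla G_i .
\]
We insert $\phi_i$ in \eqref{wc}, sum, integrate in time and let $\sigma\to0$.
The first term on the right converges monotonically. The second tends to zero by
dominated convergence, because $j_i=0$ a.e.\ on $\{c_i=0\}$. This gives the
integrated form of \eqref{eid}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Put $K:=Me^\ell$. In this proof $C$ is independent of $\ell$. The function $\beta$
vanishes for $s\ge K$, and $|s\beta'(s)|+|s^2\beta''(s)|\le C/\ell$. Hence
$|\nabla_xG|\le CK$ and
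\[
|\nabla G_i|\le C\chi_{\{s\le K\}}
\Big(1+\frac1{\ell s}\sum_{j\in\cP}|\nabla c_j|\Big).
\]
For $i\in\cP$ we have $c_i\le s$. Moreover
$(\sum_{j\in\cP}|\nabla c_j|)^2\le s\sum_{j\in\cP}\cF_j$ by the Schwarz
inequality. As $\{s\le K\}\subset\{|\rho_\cP|<ZK+1\}$, Lemma~\ref{clamp} gives
\[
\sum_i\int_\Om c_i|\nabla G_i|^2dx
\le CK+\frac C{\ell^2}\sum_{j\in\cP}\int_{\{s\le K\}}\cF_j\,dx
\le\frac C{\ell^2}\cD+CK^2 .
\]
By the Young and Poincar\'e inequalities, the right-hand side of \eqref{eid} is
therefore at most
\begin{equation}\label{rhs}
\frac12\sum_iD_i\int_\Om\cJ_i\,dx+\frac C{\ell^2}\cD
+\frac\nu{2\kappa}|\nabla u|_2^2+CK^2 .
\end{equation}
We choose $\ell$ so that $C/\ell^2\le\frac14\min_iD_i$, and \eqref{ei} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{P2}}

In a double layer both $\nabla\Phi$ and $\nabla\log c_i$ are large, but their
combination $j_i/c_i$ need not be. We therefore work with functions that agree
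with $\pm\Phi$ at low concentrations and with a multiple of an electrochemical
potential, up to a constant, at high ones. For $\cI\subset\{1,\dots,N\}$ and
$K\ge1$, define
\[
\psi^\pm_{\cI,K}:=\pm\Phi+\max_{i\in\cI,\ \pm z_i>0}\
\frac1{|z_i|}\Big(\log\frac{c_i}K\Big)_+ ,
\]
where a maximum over the empty set is zero. These functions belong to $H^1(\Om)$
and are nonincreasing in $K$. At every point,
\begin{equation}\label{recover}
\max\{\psi^+_{\cI,K},\psi^-_{\cI,K}\}\le k
\quad\Longrightarrow\quad
|\Phi|\le k\ \text{ and }\ c_i\le Ke^{2Zk}\ \ (i\in\cI).
\end{equation}

\begin{lem}\label{level}
Let $c$ be admissible, and let $\psi$ be either of $\psi^\pm_{\cI,K}$. For every
$k\ge|W|_\infty$,
\begin{equation}\label{lev}
\int_{\{k<\psi<k+1\}}|\nabla\psi|^2dx
\le C\Big(\frac{\cD}K+K\,|\{\psi>k\}|+\sum_{i\notin\cI}|c_i|_1\Big),
\end{equation}
where $C$ is independent of $k$ and $K$.
\end{lem}

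\begin{proof}
By symmetry we consider only $\psi=\psi^+_{\cI,K}$. Let
$\cI_+:=\{i\in\cI;\ z_i>0\}$, and let $\Om_K$ be the set where $c_i>K$ for some
$i\in\cI_+$. At a.e.\ point of $\Om_K$ we have $\nabla\psi=j_i/(z_ic_i)$ for an
index with $c_i>K$. Thus
\begin{equation}\label{high}
\int_{\Om_K}|\nabla\psi|^2dx\le\frac CK\,\cD .
\end{equation}

Outside $\Om_K$ we have $\psi=\Phi$ and $P:=\sum_{i\in\cI_+}z_ic_i\le ZK$. Let
$\theta$ equal $1$ on $[0,ZK]$ and $0$ on $[2ZK,\infty)$, and be affine in
between. Put $\zeta:=\min\{(\Phi-k)_+,1\}\in H^1_0(\Om)$. Testing the Poisson
equation with $\theta(P)\zeta$, we obtain
\[
\int_{\{k<\Phi<k+1\}}\theta(P)|\nabla\Phi|^2dx
=\frac1\ve\int_\Om\theta(P)\zeta\rho\,dx
+\int_\Om|\theta'(P)|\,\zeta\,\nabla P\cdot\nabla\Phi\,dx .
\]
The anions contribute negatively to $\rho$, so
$\theta(P)\rho\le2ZK+Z\sum_{i\notin\cI}c_i$. By \eqref{id},
$\nabla P\cdot\nabla\Phi\le\frac12\sum_i\cJ_i$. Furthermore $\zeta$ vanishes
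outside $\{\Phi>k\}\subset\{\psi>k\}$. It follows that
\begin{equation}\label{low}
\int_{\{k<\psi<k+1\}\setminus\Om_K}|\nabla\psi|^2dx
\le\frac Z\ve\Big(2K|\{\psi>k\}|+\sum_{i\notin\cI}|c_i|_1\Big)+\frac{\cD}{2ZK}.
\end{equation}
Adding \eqref{high} and \eqref{low} gives \eqref{lev}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
We first show that for every $\eta>0$ there is $L=L(R,\eta)$ with
\begin{equation}\label{tight}
\Big|\Big\{|\Phi|+\sum_ic_i>L\Big\}\Big|\le\eta .
\end{equation}
Take $\psi=\psi^\pm_{\cP,M}$ and $k_0:=|W|_\infty$. On $S$ all permeant
concentrations are less than $M$, so $\psi=\pm W\le k_0$ there. For an integer
$n\ge1$, the function $\omega:=\min\{(\psi-k_0)_+,n\}$ thus vanishes on $S$.
Summing \eqref{lev} over $k=k_0,\dots,k_0+n-1$ gives $|\nabla\omega|_2^2\le C(R)n$.
The Poincar\'e inequality yields
\[
|\{\psi^\pm_{\cP,M}>k_0+n\}|\le C(R)/n .
\]
By \eqref{recover}, this controls $\Phi$ and the permeant species outside a small
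set. For the blocked species we use $|\{c_i>n\}|\le m/n$. Hence \eqref{tight}
holds.

Next we take $\cI=\{1,\dots,N\}$, so that the last term in \eqref{lev} is absent,
and let the threshold $K$ grow with the level. Put $B:=2e^{4Z}$. For numbers
$K_0\ge1$ and $k_1\ge k_0$ to be chosen, set
\[
K_n:=B^nK_0,\qquad E_n^\pm:=\{\psi^\pm_{\cI,K_n}>k_1+n\},\qquad x_n:=|E_n^\pm| ,
\]
with either choice of sign. The sets $E_n^\pm$ decrease with $n$. The function
$\min\{(\psi^\pm_{\cI,K_n}-k_1-n)_+,1\}$ vanishes outside $E_n^\pm$ and equals $1$
on $E_{n+1}^\pm$. If $x_0\le|\Om|/2$, its $L^6$ norm is controlled by the $L^2$
norm of its gradient, by the Sobolev--Poincar\'e inequality. Lemma~\ref{level}
then gives
\begin{equation}\label{rec}
x_{n+1}^{1/3}\le C_1\Big(\frac R{K_n}+K_nx_n\Big),
\end{equation}
where $C_1\ge1$ is independent of $n$, $K_0$ and $k_1$.

Let $a:=BC_1(R+1)$ and $K_0:=a^3$. By \eqref{tight} we can choose $k_1=k_1(R)$ so
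that, for both signs,
\[
x_0\le\min\{(a/K_0)^3,\ |\Om|/2\}.
\]
Suppose that $x_n\le(a/K_n)^3$. Then $K_nx_n\le1/K_n$, and \eqref{rec} gives
$x_{n+1}^{1/3}\le C_1(R+1)/K_n=a/K_{n+1}$. By induction, $x_n\le B^{-3n}$ for all
$n$.

By \eqref{recover}, outside $E_n^+\cup E_n^-$ we have
$c_i\le C(R)(Be^{2Z})^n$. Therefore
\[
|c_i|_2^2\le C(R)\Big\{1+\sum_{n\ge0}(Be^{2Z})^{2n}B^{-3n}\Big\}
=C(R)\Big\{1+\sum_{n\ge0}2^{-n}\Big\},
\]
which proves the proposition.
\end{proof}

\begin{rem}\label{unif}\rm
The permittivity enters the proofs of Lemma~\ref{clamp} and Proposition~\ref{P2}
only through the factor $1/\ve$ in \eqref{cross} and \eqref{low}. Their constants
thus remain valid when $\ve$ is replaced by any larger number.
\end{rem}

\subsection{Proof of Proposition~\ref{P3}}

We follow the two-dimensional bootstrap of \cite[Section~3]{CI}.

\begin{proof}[Proof of Proposition~\ref{P3}]
Here $C$ may also depend on $R$ and $\tau$. By \eqref{equiv} and \eqref{ei}, we
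have $\cN\le C$ on $[t-\tau,t]$ and $\int_{t-\tau}^t\cD\le C$. The Green function
of $\Om$ is bounded by a multiple of $\log(\operatorname{diam}\Om/|x-y|)$. The
inequality $ab\le a\log(e+a)+e^b$ therefore gives $|\Phi|_\infty\le C$.

The function $w_i:=\sqrt{c_i}\,e^{z_i\Phi/2}$ satisfies
$4|\nabla w_i|^2=e^{z_i\Phi}\cJ_i$ and $|w_i|_2\le C$. By the Ladyzhenskaya
inequality $|f|_4^2\le C|f|_2\|f\|_{H^1}$, we get
$|c_i|_2^2\le C|w_i|_4^4\le C(1+\cD)$. Hence
\begin{equation}\label{l2l2}
\int_{t-\tau}^t|c|_2^2\le C .
\end{equation}

Now test \eqref{wc} with $y_i:=(c_i-M)_+\in H^1_i$. The convective term vanishes,
and
\[
\frac d{dt}|y_i|_2^2+D_i|\nabla y_i|_2^2\le C(|y_i|_4^2+1)|\nabla\Phi|_4^2 .
\]
We have $|\nabla\Phi|_4^2\le C|\nabla\Phi|_2\|\Phi\|_{H^2}\le C(1+|c|_2)$. Thus
$Y:=1+\sum_i|y_i|_2^2$ obeys
\[
Y'\le C(1+|c|_2^2)Y,\qquad Y\le1+|c|_2^2 .
\]
By \eqref{l2l2} and the uniform Gronwall lemma, $|c|_2\le C$ on $[t-3\tau/4,t]$.
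Proposition~\ref{local} and elliptic regularity then give
$|c|_\infty+|\nabla\Phi|_\infty\le C$ on $[t-\tau/2,t]$.

On this interval $u$ solves the two-dimensional Navier--Stokes equations with a
bounded force and bounded energy. The standard enstrophy estimate
\cite[Chapter~III, Section~2]{T} gives $|\nabla u|_2\le C$ on $[t-\tau/4,t]$, and
so $|u\cdot\nabla u|_{3/2}\le C$ there. Let $A_0$ be the Stokes operator. Since
$D(A_0^{1/6})\subset L^3$ and $\frac34+\frac16<1$, the Duhamel formula bounds
$u(t)$ in $D(A_0^{3/4})\subset L^\infty$.
\end{proof}

\section{Estimates of the difference of solutions}\label{S5}

Let $d=2$. The semigroup $U(t)$ is continuous on $X$ by
Proposition~\ref{local} and the bounds of Section~\ref{S4}. Let $\mathcal K$ be
the closure in $X$ of $U(1)\{\cE\le E_*\}$. By \eqref{absorb}, it is positively
invariant and absorbs every set on which $\cN$ is bounded. By
Proposition~\ref{P3}, the quantities $|c|_\infty$, $|\nabla\Phi|_\infty$,
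$|u|_\infty$ and $|\nabla u|_2$ are bounded on $\mathcal K$.

Write $\|\cdot\|$ for the norm of $L^2(\Om)^N\times H$. Let $A$ be the positive
self-adjoint operator in this space associated with the form
\[
\sum_i\big(D_i|\nabla f_i|_2^2+|f_i|_2^2\big)+\nu|\nabla w|_2^2
\qquad\text{on }\ \prod_iH^1_i\times V .
\]
It has a compact inverse. Working with $A$ avoids any need for regularity at the
edges of the sets $S_i$.

\begin{pro}\label{smooth}
For all $\xi,\tilde\xi\in\mathcal K$,
\[
\|A^{1/4}(U(1)\xi-U(1)\tilde\xi)\|\le C\|\xi-\tilde\xi\| .
\]
\end{pro}

\begin{proof}
Denote the two solutions by $(c,\Phi,u)$ and $(\tilde c,\tilde\Phi,\tilde u)$, and
mark their differences with a bar. The pair $e:=(\bar c,\bar u)$ solves
$e'+Ae=F$. The right-hand side consists of the divergences of
\[
u\bar c_i+\bar u\tilde c_i,\qquad
\bar c_i\nabla\Phi+\tilde c_i\nabla\bar\Phi,\qquad
u\otimes\bar u+\bar u\otimes\tilde u,
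\]
taken in the weak sense of \eqref{wc} and \eqref{wu}, and of the terms $\bar c_i$
and $\bar\rho\nabla\Phi+\tilde\rho\nabla\bar\Phi$, all with constant coefficients.
The bounds on $\mathcal K$ and $|\nabla\bar\Phi|_2\le C|\bar c|_2$ show that
$\|A^{-1/2}F\|\le C\|e\|$. The energy estimate gives $\|e(t)\|\le C\|e(0)\|$ for
$0\le t\le1$. By the Duhamel formula,
\[
\|A^{1/4}e(1)\|\le C\|e(0)\|+C\int_0^1(1-t)^{-3/4}\|e(t)\|\,dt\le C\|e(0)\| .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The embedding of $D(A^{1/4})$ into $L^2(\Om)^N\times H$ is compact. By
Proposition~\ref{smooth}, the closure of $U(1)\mathcal K$ is a compact absorbing
set. A continuous semigroup with such a set has the global attractor
$\mathcal A:=\omega(\mathcal K)\subset\mathcal K$; see \cite[Theorem~I.1.1]{T}.

We bound its dimension by the usual covering argument \cite{EMZ}. Let $C$ be the
constant of Proposition~\ref{smooth}. The ball of radius $C$ in $D(A^{1/4})$ is
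covered by finitely many, say $n_0$, balls of radius $1/4$ for $\|\cdot\|$.
Suppose that $\mathcal A$ is covered by $n$ balls of radius $r$ centered in
$\mathcal A$. Then $\mathcal A=U(1)\mathcal A$ is covered by $nn_0$ balls of
radius $r/4$, and hence by $nn_0$ balls of radius $r/2$ centered in $\mathcal A$.
Iterating, we see that the fractal dimension is at most $\log_2n_0$.
\end{proof}

\section{Stationary solutions}\label{S6}

For a stationary solution, \eqref{ei} bounds the dissipation itself.
Proposition~\ref{P2} turns this into an estimate which is strong enough in three
dimensions as well.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\mathcal Y:=(H^2\cap H^1_0)(\Om)\times V$. Given $(\Psi,u)\in\mathcal Y$, put
$\Phi:=W+\Psi$. Let $c_i$ be the function provided by Lemma~\ref{linear} with
$b=z_i\nabla\Phi-u/D_i$, and let $\rho:=\sum_iz_ic_i$. We define
$\mathcal T(\Psi,u):=(\hat\Psi,\hat u)\in\mathcal Y$ by
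\[
-\ve\Delta\hat\Psi=\rho,\qquad
\nu\int_\Om\nabla\hat u:\nabla w\,dx
=\int_\Om\{(u\otimes u):\nabla w-\kappa\rho\nabla\Phi\cdot w\}\,dx
\quad(w\in V).
\]
By Lemma~\ref{linear}, the map $\mathcal T$ is continuous from $W^{1,4}\times L^4$
to $\mathcal Y$. Since $d\le3$, the space $\mathcal Y$ embeds compactly into
$W^{1,4}\times L^4$. Thus $\mathcal T$ is continuous and compact on $\mathcal Y$.
By the Leray--Schauder theorem \cite[Theorem~11.3]{GT}, it has a fixed point
provided that the solutions of
\[
(\Psi,u)=\tau\,\mathcal T(\Psi,u),\qquad0<\tau\le1,
\]
are bounded in $\mathcal Y$.

For such a solution, $c$ is admissible for the permittivity $\ve/\tau$, and it
satisfies \eqref{wc} with $c_i'=0$. The equation for $u$ gives
\[
\frac\nu{\tau\kappa}|\nabla u|_2^2=-\int_\Om\rho\,u\cdot\nabla\Phi\,dx .
\]
The proof of Lemma~\ref{identity} therefore yields \eqref{eid} without the term
$\cE'$ and with $\nu/(\tau\kappa)\ge\nu/\kappa$ in place of $\nu/\kappa$. By
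\eqref{rhs} and Remark~\ref{unif},
\[
a_0(\cD+|\nabla u|_2^2)\le C_0
\]
uniformly in $\tau$. Proposition~\ref{P2} and Remark~\ref{unif} give
$|c|_2\le C$, and so $\|\Psi\|_{H^2}\le C$. Hence $\mathcal T$ has a fixed point.
Together with the corresponding $c$, it is a stationary solution with the
prescribed masses.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{local}]
We use Galerkin approximations for $c_i-\gamma_i\in H^1_i$ and $u\in V$. Put
$Q:=1+|c-\gamma|_2^2+|u|_2^2$. In the energy estimate the cubic transport terms
vanish. The Ladyzhenskaya inequality and $|\nabla\Phi|_6\le C(1+|c|_2)$ give
\[
Q'+C^{-1}(|\nabla c|_2^2+|\nabla u|_2^2)\le CQ^3 .
\]
Thus $c$ and $u$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$
on an interval that depends only on $Q(0)$. In particular $c_iu$,
$c_i\nabla\Phi$ and $u\otimes u$ are bounded in $L^2_{t,x}$. The Aubin--Lions
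lemma gives a solution of \eqref{wc}--\eqref{wu} which is continuous in $L^2$,
together with the continuation criterion.

For two solutions, the same inequalities show that
$\bar Q:=|c-\tilde c|_2^2+|u-\tilde u|_2^2$ satisfies
\[
\bar Q'\le C\big(1+|c|_4^4+|\tilde c|_4^4+|\tilde u|_4^4\big)\bar Q .
\]
This proves uniqueness and Lipschitz dependence. Testing \eqref{wc} with
$\min\{c_i,0\}$ and applying the Gronwall lemma gives $c_i\ge0$. Testing with $1$
gives the conservation of the blocked masses.

Finally, suppose that $|c|_2\le R$ on $[t-\tau,t]$, so that
$|\nabla\Phi|_6\le C(R)$. Let $y:=(c_i-M)_+$ and $q\ge1$. We test \eqref{wc} with
$y^{2q-1}$, first truncated so as to be a Lipschitz function of $c_i$. The
convective term vanishes, and we obtain
\[
\frac d{dt}|y^q|_2^2+D_i|\nabla y^q|_2^2\le C(R)q^2(|y^q|_3^2+1).
\]
Since $|f|_3^2\le C|f|_2^{4/3}\|f\|_{H^1}^{2/3}$, the right-hand side is at most
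$\frac12D_i|\nabla y^q|_2^2+C(R)q^3(|y^q|_2^2+1)$. Moser's iteration \cite{M}
yields $|y(t)|_\infty\le C(R,\tau)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{linear}]
The argument is a standard one for noncoercive problems; compare \cite{D}. Let
$f\in H^1(\Om)$ satisfy the integral identity, with $f\ge0$ on $S_i$. For
$\sigma>0$ we test it with $\omega_\sigma:=\min\{(-f)_+/\sigma,1\}\in H^1_i$ and
obtain
\[
|\nabla\omega_\sigma|_2^2\le\int_{\{-\sigma<f<0\}}|b|^2dx\to0\qquad(\sigma\to0).
\]
The limit $\chi_{\{f<0\}}$ of $\omega_\sigma$ is therefore a constant belonging to
$H^1_i$. It is zero if $i\in\cP$, and also if $i\in\cB$ and $\int_\Om f\,dx\ge0$.
This proves nonnegativity. Applied to the difference of two solutions and to its
negative, it proves uniqueness.

The map $f\mapsto fb$ is compact from $H^1$ to $L^2$, and it depends continuously
on $b\in L^4$ in the operator norm. Existence and continuous dependence follow
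from the Fredholm alternative, applied in $H^1_i$ if $i\in\cP$ and in the
subspace of functions with mean zero if $i\in\cB$. Testing with truncated powers
of $y:=(c_i-M)_+$ gives $|y^q|_6^2\le C(b)q^2(|y^q|_4^2+1)$ for $q\ge1$. Iteration
shows that $c_i$ is bounded.
\end{proof}

\end{document}
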